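\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Bn}{\mathbb{B}_{\mathbb{C}}^{n}}
\newcommand{\Un}{\mathcal{U}^{n}}
\newcommand{\LB}{\Delta_{\mathbb{B}}}
\newcommand{\vr}{\varrho}

\begin{document}

\title[The factorization theorem on complex hyperbolic spaces]{A short proof of the factorization theorem and of the Hardy-Sobolev-Maz'ya and Hardy-Adams inequalities on complex hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lu and Yang proved that certain products of Geller's operators, on the Siegel domain and on the unit ball of $\mathbb{C}^{n}$, are weighted polynomials in the Laplace-Beltrami operator. We give a short proof of this factorization theorem, for all orders and all values of the parameter, in both models at once. It rests on the observation that two neighboring Geller operators can exchange their first indices when their second indices increase by one. We then give direct proofs of the Poincar\'e-Sobolev, Hardy-Sobolev-Maz'ya and sharp Hardy-Adams inequalities that accompany the theorem. These use only the Plancherel formula and basic properties of spherical functions, and require no estimates of heat kernels or Green's functions.
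\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $n\geq2$. On the unit ball $\Bn\subset\mathbb{C}^{n}$ put $\vr=1-|z|^{2}$, $R=\sum z_{j}\partial_{z_{j}}$ and $\bar R=\sum\bar z_{j}\partial_{\bar z_{j}}$. Up to the factor $4\vr$, the operators of Geller \cite{ge} are
\begin{equation}\label{defball}
\Delta'_{\alpha,\beta}=\sum_{j,l=1}^{n}(\delta_{jl}-z_{j}\bar z_{l})\frac{\partial^{2}}{\partial z_{j}\partial\bar z_{l}}+\alpha R+\beta\bar R-\alpha\beta .
\end{equation}
On the Siegel domain $\Un=\{\vr>0\}$, where now $\vr=\operatorname{Im}z_{n}-\sum_{j<n}|z_{j}|^{2}$, their counterparts are
\begin{equation}\label{defsiegel}
P'_{\alpha,\beta}=\vr(\partial_{\vr\vr}+T^{2})-\mathcal{L}_{0}-(n-1+\alpha+\beta)\partial_{\vr}-i(\alpha-\beta)T.
\end{equation}
Here $T$ is the central vector field and $\mathcal{L}_{0}$ the Folland-Stein operator of the Heisenberg group (see Section 2). Both domains are models of the complex hyperbolic space, whose Laplace-Beltrami operator $\LB$ equals $4\vr\Delta'_{0,0}$ in the first and $4\vr P'_{0,0}$ in the second.

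The main results of Lu and Yang \cite{LY} are a factorization theorem for these operators and the Hardy-Sobolev-Maz'ya and Hardy-Adams inequalities built on it. Our first aim is a short proof of the factorization theorem. Our second is to derive the inequalities without the kernel estimates on which their original proofs depend.

\subsection{The factorization theorem and Hardy-Sobolev-Maz'ya inequalities}

On a half space, the Hardy inequality with its best constant still leaves room for a Sobolev term. This was discovered by Maz'ya \cite{maz} and extended to higher order in \cite{LYreal}. The extension uses the fact that a power of the Euclidean Laplacian is, up to weights, a polynomial in the Laplacian of the real hyperbolic space. The complex version of this fact is the following theorem. Given $a\in\mathbb{R}$ and an integer $k\geq1$, we write
\[
c_{j}=a-k+2j-2,\qquad 1\leq j\leq k.
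\]

\begin{theorem}[{\cite[Theorem 1.3]{LY}}]\label{thF}
Let $a\in\mathbb{R}$ and $k\geq1$. Every $f\in C^{\infty}(\Un)$ satisfies
\begin{equation}\label{FS}
\begin{split}
&\prod_{j=1}^{k}\left[\vr\partial_{\vr\vr}+a\partial_{\vr}+\vr T^{2}-\mathcal{L}_{0}-i(k+1-2j)T\right](\vr^{\frac{k-n-a}{2}}f)\\
&\qquad=4^{-k}\vr^{-\frac{k+n+a}{2}}\prod_{j=1}^{k}\left[\LB+n^{2}-c_{j}^{2}\right]f,
\end{split}
\end{equation}
and every $f\in C^{\infty}(\Bn)$ satisfies
\begin{equation}\label{FB}
\begin{split}
&\prod_{j=1}^{k}\left[\Delta'_{\frac{1-a-n}{2},\frac{1-a-n}{2}}+\frac{(k+1-2j)^{2}}{4}-\frac{k+1-2j}{2}(R-\bar R)\right](\vr^{\frac{k-n-a}{2}}f)\\
&\qquad=4^{-k}\vr^{-\frac{k+n+a}{2}}\prod_{j=1}^{k}\left[\LB+n^{2}-c_{j}^{2}\right]f.
\end{split}
\end{equation}
\end{theorem}

From now on $X$ is either of the two models, and $\mathcal{P}_{k,a}$ is the product of $k$ operators on the left of \eqref{FS} or \eqref{FB}, as appropriate. We write $dz$ for the Lebesgue measure of $\mathbb{C}^{n}$. The hyperbolic volume is
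\begin{equation}\label{vol}
dV=\kappa\,\vr^{-n-1}dz,\qquad \kappa=1\ \text{ on }\Bn,\qquad\kappa=\tfrac14\ \text{ on }\Un,
\end{equation}
and $\|\cdot\|_{p}$ is the norm of $L^{p}(X,dV)$. In the inequalities below, $u$ is real valued and $C$ is a positive constant independent of $u$.

\begin{theorem}[{\cite[Theorem 1.4]{LY}}]\label{thPS}
Let $0<\alpha<3$, $\zeta>0$ and $0<\beta\leq2n-\alpha$. If $2<p<\infty$ and $(2n-\alpha-\beta)p\leq4n$, then
\[
\|u\|_{p}\leq C\|(-\LB-n^{2}+\zeta^{2})^{\beta/4}(-\LB-n^{2})^{\alpha/4}u\|_{2},\qquad u\in C_{0}^{\infty}(X).
\]
\end{theorem}

The Hardy-Sobolev-Maz'ya inequalities are lower bounds for the form
\[
Q_{k,a}(u)=(-1)^{k}\int_{X}u\,\mathcal{P}_{k,a}u\,\frac{dz}{\vr^{1-a}}-\prod_{j=1}^{k}\frac{c_{j}^{2}}{4}\int_{X}\frac{u^{2}}{\vr^{k+1-a}}\,dz .
\]

\begin{theorem}[{\cite[Theorem 1.5]{LY}}]\label{thHSM}
Let $a\in\mathbb{R}$, $1\leq k<n$, $2<p\leq\frac{2n}{n-k}$ and $\gamma=\frac{(n-k+a)p}{2}-n-1$. Then
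\[
Q_{k,a}(u)\geq C\left(\int_{X}|u|^{p}\vr^{\gamma}dz\right)^{2/p},\qquad u\in C_{0}^{\infty}(X).
\]
\end{theorem}

\subsection{Adams and Hardy-Adams inequalities}

When $k=n$, powers of $u$ give way to an exponential. Adams \cite{ad} showed that the best exponent for $n$ derivatives in $L^{2}$ on a bounded domain of $\mathbb{R}^{2n}$ is
\[
\beta_{0}=\beta_{0}(n,2n)=(4\pi)^{n}n!.
\]
The next two theorems reach this exponent on $X$. Put $\Phi(x)=e^{x}-1-x$.

\begin{theorem}[{\cite[Theorem 1.9]{LY}}]\label{thA}
Let $0<\alpha<3$ and $\zeta>0$. Then $\int_{X}\Phi(\beta_{0}u^{2})\,dV\leq C$ for all $u\in C_{0}^{\infty}(X)$ such that
\[
\|(-\LB-n^{2}+\zeta^{2})^{(2n-\alpha)/4}(-\LB-n^{2})^{\alpha/4}u\|_{2}\leq1 .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.10]{LY}}]\label{thHA}
Let $a\in\mathbb{R}$. If $u\in C_{0}^{\infty}(X)$ and $4^{n}\kappa\,Q_{n,a}(u)\leq1$, then
\[
\int_{X}\frac{\Phi(\beta_{0}\vr^{a}u^{2})}{\vr^{n+1}}\,dz\leq C .
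\]
On the ball one also has $\int_{\Bn}e^{\beta_{0}\vr^{a}u^{2}}dz\leq C$.
\end{theorem}

We add three remarks on the relation to earlier work.

First, the proof of Theorem \ref{thF} in \cite{LY} is an induction on $k$, carried out separately for each model and each parity of $k$. Its inductive steps are identities between operators of order six, which are checked by expansion \cite[Lemmas 3.2 and 3.6]{LY}. We replace all of this by the exchange rule
\[
\Delta'_{\alpha,\beta-1}\Delta'_{\alpha',\beta}=\Delta'_{\alpha',\beta-1}\Delta'_{\alpha,\beta},
\]
which also holds for $P'$ and follows from a single commutator. The two sides of the theorem turn out to be the same product with the first indices listed in opposite orders. This use of the exchange rule is the new point of the proof. The case $k=1$ (Lemma \ref{lemweight}) is also the starting point of \cite{LY}, and we reprove it. First order relations that shift an index, such as \eqref{shift} below, belong to the theory of the equation $\Delta'_{\alpha,\beta}u=0$ (cf.\ \cite{ge,abc}), and we claim no novelty for them. Permuting parameters between neighboring factors is a device known from integrable systems \cite{de}. For related factorizations see \cite{bh,kl} on the disc, \cite{cm} on Einstein products, and \cite{FLY} on the quaternionic and Cayley hyperbolic spaces.

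Second, Theorems \ref{thPS}--\ref{thHA} are obtained in \cite{LY} from sharp asymptotics of Bessel-Green-Riesz kernels and their convolutions, the Kunze-Stein phenomenon in Lorentz spaces, and O'Neil's lemma. The extensions to higher rank in \cite{bp,bho} also rely on kernel estimates. We cut $u$ into frequency bands instead. Low frequencies are handled by a case of a convolution inequality of Anker, Pierfelice and Vallarino \cite[Theorem 4.2]{apv}, and high frequencies by the argument of Chemin and Xu \cite{cx}. The exponential estimate adapts the level set argument in the lemma of Adams and Garsia \cite{ad}; see \cite{ann} for another use of frequency cutoffs in Moser-Trudinger inequalities. All three steps are proved in full below. The further Adams inequalities on $W^{\alpha,2n/\alpha}$ in \cite[Theorems 1.11 and 1.12]{LY} do not involve the factorization and are not treated here.

Third, apart from slips of notation, our statements of Theorems \ref{thHSM} and \ref{thHA} correct three misprints in \cite{LY}.
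\begin{itemize}
\item The sign $(-1)^{k}$ is missing there on the ball. Without it the form is negative for odd $k$.
\item The denominator in Theorem \ref{thHA} is printed as $\vr^{n+1-a}$. By \eqref{form} below, the hypothesis is unchanged when $\vr^{a/2}u$ is moved by an isometry. So the extra weight $\vr^{a}$ is possible only when it is bounded, and then our statement implies the printed one.
\item On the ball the factor $4^{n}\kappa=4^{n}$ is printed as $4^{n-1}$. For functions supported near the origin this would exceed Adams' best exponent by a factor of four.
\end{itemize}
The last two corrections also appear in the restatement in \cite[Section 1.2]{FLY}.

Section 2 fixes notation and lists the standard facts that we use. Section 3 contains the whole proof of Theorem \ref{thF} and needs only the definitions of the operators. Three estimates for spectral projections are given in Section 4. They lead to Theorems \ref{thPS} and \ref{thHSM} in Section 5, and to Theorems \ref{thA} and \ref{thHA} in Section 6.

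\section{Notations and preliminaries}

We write $D_{\alpha,\beta}$ for $P'_{\alpha,\beta}$ on $\Un$ and for $\Delta'_{\alpha,\beta}$ on $\Bn$. Thus $\LB=4\vr D_{0,0}$ in both models.

\subsection{The Siegel domain model}
We use the coordinates $z_{j}=x_{j}+iy_{j}$ $(j<n)$, $t=\operatorname{Re}z_{n}$ and $\vr$. In these coordinates
\[
T=\partial_{t},\qquad\mathcal{L}_{0}=-\frac14\sum_{j<n}\left[(\partial_{x_{j}}+2y_{j}T)^{2}+(\partial_{y_{j}}-2x_{j}T)^{2}\right].
\]
These two operators commute with each other, with $\vr$ and with $\partial_{\vr}$.

\subsection{The ball model}
With $\Box=\sum\partial_{z_{j}}\partial_{\bar z_{j}}$, definition \eqref{defball} reads
\begin{equation}\label{ball}
D_{\alpha,\beta}=\Box-(R-\alpha)(\bar R-\beta).
\end{equation}
The Euler operators $R$ and $\bar R$ commute. Since $\Box$ lowers the degrees in $z$ and in $\bar z$ by one,
\begin{equation}\label{euler}
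(R+1)\Box=\Box R,\qquad(\bar R+1)\Box=\Box\bar R .
\end{equation}

\subsection{Spherical functions and the Plancherel formula}
The facts in this subsection are classical (see \cite[Chapter IV]{he} and \cite{ko}) and are not used before Section 4. Let $\rho(x,y)$ be the hyperbolic distance. In geodesic polar coordinates, $dV=(\sinh r)^{2n-1}\cosh r\,dr\,d\sigma$. The spherical function $\varphi_{\lambda}$ is the radial solution of $\LB\varphi=-(n^{2}+\lambda^{2})\varphi$ with $\varphi(0)=1$. One has $\varphi_{0}>0$ and
\begin{equation}\label{phi}
|\varphi_{\lambda}(r)|\leq\varphi_{0}(r)\leq C(1+r)e^{-nr},\qquad\lambda\in\mathbb{R}.
\end{equation}
If $\LB\phi=-n^{2}\phi$, then the mean of $\phi$ over the sphere of center $x$ and radius $r$ is $\varphi_{0}(r)\phi(x)$.

The operator $A=(-\LB-n^{2})^{1/2}$ has purely absolutely continuous spectrum $[0,\infty)$. If $h$ is a bounded Borel function with compact support, the inversion and Plancherel formulas say that $h(A)$ has an integral kernel $K_{h}$ with
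\begin{equation}\label{planch}
K_{h}(x,y)=\int_{0}^{\infty}h(\lambda)\varphi_{\lambda}(\rho(x,y))w(\lambda)\,d\lambda,\qquad\|K_{h}(x,\cdot)\|_{2}^{2}=\int_{0}^{\infty}|h|^{2}w\,d\lambda .
\end{equation}
The density $w$ is a multiple of $|\mathfrak{c}(\lambda)|^{-2}$, where $\mathfrak{c}$ is the Harish-Chandra function. For the measure $dV$ it is
\[
w(\lambda)=\frac{|\Gamma(\frac{n+i\lambda}{2})|^{4}}{4\pi^{n+1}\Gamma(n)\,|\Gamma(i\lambda)|^{2}} .
\]
The pole of $\Gamma$ at $0$ and Stirling's formula give
\begin{equation}\label{w}
w(\lambda)=O(\lambda^{2})\quad(\lambda\to0),\qquad w(\lambda)=\frac{2n}{\beta_{0}}\lambda^{2n-1}\left(1+O(\lambda^{-1})\right)\quad(\lambda\to\infty).
\end{equation}

\section{The factorization theorem: Proof of Theorem \ref{thF}}

The first lemma is the case $k=1$, and the second is the exchange rule.

\begin{lemma}\label{lemweight}
For $s\in\mathbb{R}$ and $f\in C^{\infty}(X)$,
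\[
D_{s,s}(\vr^{s}f)=\tfrac14\vr^{s-1}\left[\LB+n^{2}-(n+2s)^{2}\right]f .
\]
\end{lemma}

\begin{proof}
The claim is that $\vr^{-s}D_{s,s}\vr^{s}=D_{0,0}-s(n+s)/\vr$. On $\Un$, conjugation by $\vr^{s}$ replaces $\partial_{\vr}$ by $\partial_{\vr}+s/\vr$, and
\[
\vr\Big(\partial_{\vr}+\frac{s}{\vr}\Big)^{2}-(n-1+2s)\Big(\partial_{\vr}+\frac{s}{\vr}\Big)=\vr\partial_{\vr\vr}-(n-1)\partial_{\vr}-\frac{s(n+s)}{\vr}.
\]
On $\Bn$, it turns $\Box$ and $(R-s)(\bar R-s)$ respectively into
\begin{align*}
\sum_{j}\Big(\partial_{z_{j}}-\frac{s\bar z_{j}}{\vr}\Big)\Big(\partial_{\bar z_{j}}-\frac{sz_{j}}{\vr}\Big)&=\Box-\frac{s}{\vr}(R+\bar R+n)+\frac{(s^{2}-s)|z|^{2}}{\vr^{2}},\\
\Big(R-\frac{s}{\vr}\Big)\Big(\bar R-\frac{s}{\vr}\Big)&=R\bar R-\frac{s}{\vr}(R+\bar R)+\frac{s^{2}-s|z|^{2}}{\vr^{2}}.
\end{align*}
The difference of these two lines is $D_{0,0}-s(n+s)/\vr$.
\end{proof}

\begin{lemma}\label{lemexch}
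For all $\alpha,\alpha',\beta\in\mathbb{R}$,
\[
D_{\alpha,\beta-1}D_{\alpha',\beta}=D_{\alpha',\beta-1}D_{\alpha,\beta}.
\]
\end{lemma}

\begin{proof}
We have $D_{\alpha,\beta}=D_{0,\beta}+\alpha E_{\beta}$, where $E_{\beta}=-\partial_{\vr}-iT$ on $\Un$ and $E_{\beta}=\bar R-\beta$ on $\Bn$. We claim that
\begin{equation}\label{shift}
E_{\beta-1}D_{\alpha,\beta}=D_{\alpha,\beta-1}E_{\beta}.
\end{equation}
On $\Un$, where $E=E_{\beta}$ does not depend on $\beta$, this holds because
\[
[E,D_{\alpha,\beta}]=-(\partial_{\vr\vr}+T^{2})=(\partial_{\vr}-iT)E=(D_{\alpha,\beta-1}-D_{\alpha,\beta})E .
\]
On $\Bn$, both sides equal $\Box E_{\beta}-(R-\alpha)E_{\beta-1}E_{\beta}$, by \eqref{ball} and \eqref{euler}. Now \eqref{shift} gives
\begin{align*}
D_{\alpha,\beta-1}D_{\alpha',\beta}&=D_{\alpha,\beta-1}\left[D_{\alpha,\beta}+(\alpha'-\alpha)E_{\beta}\right]\\
&=\left[D_{\alpha,\beta-1}+(\alpha'-\alpha)E_{\beta-1}\right]D_{\alpha,\beta}=D_{\alpha',\beta-1}D_{\alpha,\beta}.\qedhere
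\end{align*}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thF}}]
Put $\theta=\frac{1-a-n}{2}$. By \eqref{defball} and \eqref{defsiegel},
\[
D_{\theta-\mu,\theta+\mu}=
\begin{cases}
\vr\partial_{\vr\vr}+a\partial_{\vr}+\vr T^{2}-\mathcal{L}_{0}+2i\mu T&\text{on }\Un,\\
\Delta'_{\theta,\theta}+\mu^{2}-\mu(R-\bar R)&\text{on }\Bn .
\end{cases}
\]
These operators commute for different values of $\mu$, because $D_{\theta,\theta}$ commutes with $T$ on $\Un$ and, by \eqref{euler}, with $R-\bar R$ on $\Bn$. For $\mu=\frac{k+1-2j}{2}$, $1\leq j\leq k$, they are the factors of $\mathcal{P}_{k,a}$ (listed backwards on $\Un$). Set $s_{j}=j-\frac{k+n+a}{2}$. Then $\theta-\mu=s_{j}$ and $\theta+\mu=s_{k+1-j}$, so
\[
\mathcal{P}_{k,a}=D_{s_{k},s_{1}}D_{s_{k-1},s_{2}}\cdots D_{s_{1},s_{k}} .
\]
The second indices increase by one from each factor to the next. By Lemma \ref{lemexch} we may swap any two neighboring first indices, and hence permute the first indices at will. Reversing their order gives
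\[
\mathcal{P}_{k,a}=D_{s_{1},s_{1}}D_{s_{2},s_{2}}\cdots D_{s_{k},s_{k}} .
\]
Apply this to $\vr^{s_{k}}f$. Since $s_{j}-1=s_{j-1}$, Lemma \ref{lemweight} applies to each factor in turn, and
\[
\mathcal{P}_{k,a}(\vr^{s_{k}}f)=4^{-k}\vr^{s_{0}}\prod_{j=1}^{k}\left[\LB+n^{2}-(n+2s_{j})^{2}\right]f .
\]
As $s_{k}=\frac{k-n-a}{2}$, $s_{0}=-\frac{k+n+a}{2}$ and $n+2s_{k+1-j}=-c_{j}$, this is \eqref{FS} and \eqref{FB}.
\end{proof}

\section{Estimates of spectral projections}

Let $m$ be continuous on $[0,\infty)$ and positive on $(0,\infty)$. We call $m$ \emph{admissible of order} $d>0$ if
\[
\int_{0}^{1}\frac{\lambda^{2}}{m(\lambda)}\,d\lambda<\infty\qquad\text{and}\qquad m(\lambda)=\lambda^{d}\left(1+O(\lambda^{-1})\right)\quad(\lambda\to\infty).
\]
By \eqref{w}, $w/m$ is then integrable near $0$. In this section $m$ is admissible, $u\in C_{0}^{\infty}(X)$ and $g=m(A)^{1/2}u$. For an interval $I\subset(0,\infty)$ we put $\Pi_{I}=\mathbf{1}_{I}(A)$.

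\begin{lemma}\label{lemsup}
If $I$ is bounded, then
\[
\|\Pi_{I}u\|_{\infty}\leq\left(\int_{I}\frac{w}{m}\,d\lambda\right)^{1/2}\|\Pi_{I}g\|_{2}.
\]
\end{lemma}

\begin{proof}
If $\inf I>0$, write $\Pi_{I}u=h(A)\Pi_{I}g$ with $h=m^{-1/2}\mathbf{1}_{I}$, and use the Cauchy-Schwarz inequality and \eqref{planch}. The general case follows because $\Pi_{I\cap(\varepsilon,\infty)}u\to\Pi_{I}u$ in $L^{2}$ as $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lemlow}
If $2<p<\infty$, then $\|\Pi_{(0,1]}u\|_{p}\leq C\|g\|_{2}$.
\end{lemma}

\begin{proof}
Fix $o\in X$ and put $\phi=\varphi_{0}(\rho(o,\cdot))$ and $K(x,y)=\varphi_{0}(\rho(x,y))^{p/2}$. The mean value property gives
\[
\int_{X}K(x,y)\phi(y)\,dV(y)=M\phi(x),\qquad M=\int_{X}\phi^{1+p/2}dV,
\]
and $M<\infty$ by \eqref{phi}, since $n(1+p/2)>2n$. By Schur's test, the symmetric kernel $K$ defines an operator of norm at most $M$ on $L^{2}$.

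Let $B=h(A)$ with $h=m^{-1/2}\mathbf{1}_{(\varepsilon,1]}$. By \eqref{phi} and \eqref{planch}, the kernel of $B^{2}$ is bounded in modulus by $C\varphi_{0}(\rho(x,y))$, uniformly in $\varepsilon$. Take $\psi\in C_{0}^{\infty}(X)$ with $\|\psi\|_{p'}=1$, where $p'=p/(p-1)$, and put $\Psi=|\psi|^{p'/2}$. Then $\|\Psi\|_{2}=1$, and H\"older's inequality gives
\begin{align*}
\|B\psi\|_{2}^{2}&\leq C\iint\varphi_{0}(\rho(x,y))|\psi(x)\psi(y)|\,dV\,dV\\
&=C\iint\left[K(x,y)\Psi(x)\Psi(y)\right]^{\frac2p}\left[\Psi(x)^{2}\Psi(y)^{2}\right]^{1-\frac2p}dV\,dV\leq CM^{2/p}.
\end{align*}
By duality, $\|\Pi_{(\varepsilon,1]}u\|_{p}=\|Bg\|_{p}\leq C\|g\|_{2}$. Let $\varepsilon\to0$ and use Fatou's lemma.
\end{proof}

\begin{lemma}\label{lemhigh}
Let $2<p<\infty$, $\delta=2n(1-2/p)$ and $v=\Pi_{(1,\infty)}u$. Then $\|v\|_{p}\leq C\|A^{\delta/2}v\|_{2}$.
\end{lemma}

\begin{proof}
Let $\nu(I)=\|\Pi_{I}v\|_{2}^{2}$ be the spectral measure of $v$. We may assume that $\int\lambda^{\delta}d\nu=1$. Lemma \ref{lemsup} for the function $\max(1,\lambda)^{\delta}$, together with \eqref{w}, shows that $\|\Pi_{(0,\Lambda]}v\|_{\infty}\leq C_{1}\Lambda^{2n/p}$ for all $\Lambda>0$. Given $\tau>0$, define $\Lambda$ by $C_{1}\Lambda^{2n/p}=\tau/2$. By Chebyshev's inequality,
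\[
V(\{|v|>\tau\})\leq V(\{|\Pi_{(\Lambda,\infty)}v|>\tau/2\})\leq4\tau^{-2}\nu((\Lambda,\infty)).
\]
Multiplying by $p\tau^{p-1}$ and integrating, we get
\[
\|v\|_{p}^{p}\leq4p\int\left(\int_{0}^{2C_{1}\lambda^{2n/p}}\tau^{p-3}d\tau\right)d\nu(\lambda)=C\int\lambda^{\delta}d\nu=C.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thPS} and \ref{thHSM}}

Both theorems are cases of the next statement.

\begin{proposition}\label{prS}
Let $m$ be admissible of order $d$. If $2<p<\infty$ and $2n(1-2/p)\leq d$, then $\|u\|_{p}\leq C\|m(A)^{1/2}u\|_{2}$ for all $u\in C_{0}^{\infty}(X)$.
\end{proposition}

\begin{proof}
Add the estimates of Lemmas \ref{lemlow} and \ref{lemhigh}, noting that $\lambda^{\delta}\leq Cm(\lambda)$ for $\lambda\geq1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thPS}}]
Since $\alpha<3$, the function $\lambda^{\alpha}(\lambda^{2}+\zeta^{2})^{\beta/2}$ is admissible of order $\alpha+\beta$. Apply Proposition \ref{prS}.
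\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thHSM}}]
Write $u=\vr^{\frac{k-n-a}{2}}f$. For every $k\geq1$, Theorem \ref{thF} and \eqref{vol} give
\begin{equation}\label{form}
4^{k}\kappa\,Q_{k,a}(u)=\|q_{k}(A)^{1/2}f\|_{2}^{2},\qquad q_{k}(\lambda)=\prod_{j=1}^{k}(\lambda^{2}+c_{j}^{2})-\prod_{j=1}^{k}c_{j}^{2}.
\end{equation}
The polynomial $q_{k}$ is monic with nonnegative coefficients. Its coefficient of $\lambda^{2}$ is positive, because at most one $c_{j}$ vanishes. Hence $q_{k}$ is admissible of order $2k$. Apply Proposition \ref{prS} to $f$, and note that $\|f\|_{p}^{p}=\kappa\int_{X}|u|^{p}\vr^{\gamma}dz$.
\end{proof}

\section{Proofs of Theorems \ref{thA} and \ref{thHA}}

Let $u^{*}$ be the non-increasing rearrangement of $|u|$ with respect to $dV$. By Chebyshev's inequality,
\begin{equation}\label{rearr}
(u_{1}+u_{2})^{*}(\tau)\leq\|u_{1}\|_{\infty}+\tau^{-1/2}\|u_{2}\|_{2},\qquad\tau>0.
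\end{equation}

\begin{proposition}\label{prA}
Let $m$ be admissible of order $2n$. Then $\int_{X}\Phi(\beta_{0}u^{2})\,dV\leq C$ for all $u\in C_{0}^{\infty}(X)$ with $\|m(A)^{1/2}u\|_{2}\leq1$.
\end{proposition}

\begin{proof}
Put $g=m(A)^{1/2}u$ and $G(\Lambda)=\beta_{0}\int_{0}^{\Lambda}(w/m)\,d\lambda$. By \eqref{w}, $G$ is an increasing homeomorphism of $[0,\infty)$, and $G(\Lambda)=2n\log\Lambda+O(1)$ as $\Lambda\to\infty$. So there is $b>0$, depending only on $m$ and $n$, such that
\begin{equation}\label{b}
\beta_{0}e^{G(\lambda)}\leq b\,m(\lambda)\qquad\text{whenever }G(\lambda)\geq1 .
\end{equation}
Write $\Pi_{t}=\Pi_{(0,G^{-1}(t)]}$ and $U(t)=\sqrt{\beta_{0}}\,u^{*}(e^{-t})$.

Let $1\leq s\leq t$, and put $\xi=\|\Pi_{s}g\|_{2}$ and $\eta=\sqrt{1-\xi^{2}}$. We apply \eqref{rearr} with $u_{1}=\Pi_{s}u+(\Pi_{t}-\Pi_{s})u$ and $u_{2}=u-\Pi_{t}u$. Estimating $u_{1}$ by Lemma \ref{lemsup} and $u_{2}$ by \eqref{b}, we find
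\begin{align*}
U(t)&\leq\sqrt{s}\,\|\Pi_{s}g\|_{2}+\sqrt{t-s}\,\|(\Pi_{t}-\Pi_{s})g\|_{2}+\sqrt{b}\,\|g-\Pi_{t}g\|_{2}\\
&\leq\xi\sqrt{s}+\eta\sqrt{t-s+b}.
\end{align*}
The second line uses the Cauchy-Schwarz inequality and the orthogonality of the three parts of $g$. Since $\xi^{2}+\eta^{2}=1$, it follows that
\begin{equation}\label{deficit}
F(t):=t+b-U(t)^{2}\geq\left(\xi\sqrt{t-s+b}-\eta\sqrt{s}\right)^{2}\geq0 .
\end{equation}

For $\ell\geq0$ let $S_{\ell}=\{t\geq1:F(t)\leq\ell\}$ and $L=\ell+b$. Suppose that $s\leq t$ both lie in $S_{\ell}$. Using \eqref{deficit} first for the pair $(s,s)$ and then for the pair $(s,t)$, we get
\[
\eta\sqrt{s}\leq\sqrt{\ell}+\sqrt{b}\leq2\sqrt{L},\qquad\xi\sqrt{t-s}\leq\sqrt{\ell}+\eta\sqrt{s}\leq3\sqrt{L}.
\]
Hence $\min(s,t-s)\leq\eta^{2}s+\xi^{2}(t-s)\leq13L$. Thus $S_{\ell}\cap(13L,\infty)$ has diameter at most $13L$, and $|S_{\ell}|\leq26(\ell+b)$. Therefore
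\[
\int_{0}^{1/e}e^{\beta_{0}u^{*}(\tau)^{2}}d\tau=e^{b}\int_{1}^{\infty}e^{-F(t)}dt=e^{b}\int_{0}^{\infty}|S_{\ell}|e^{-\ell}d\ell\leq26(1+b)e^{b}.
\]

For $\tau\geq1/e$, \eqref{deficit} gives $\beta_{0}u^{*}(\tau)^{2}\leq U(1)^{2}\leq1+b$. Since $\Phi(x)\leq Cx^{2}$ on $[0,1+b]$,
\[
\int_{1/e}^{\infty}\Phi(\beta_{0}u^{*}(\tau)^{2})\,d\tau\leq C\|u\|_{4}^{4},
\]
which is bounded by Proposition \ref{prS}. As $|u|$ and $u^{*}$ are equimeasurable, the last two displays prove the proposition.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thA}}]
Apply Proposition \ref{prA} with $m(\lambda)=\lambda^{\alpha}(\lambda^{2}+\zeta^{2})^{(2n-\alpha)/2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thHA}}]
By \eqref{form} with $k=n$, the function $f=\vr^{a/2}u$ satisfies $\|q_{n}(A)^{1/2}f\|_{2}\leq1$. Proposition \ref{prA} with $m=q_{n}$ gives the first assertion. The second follows from it, because $e^{x}\leq2\Phi(x)+2$ for $x\geq0$, and the ball has finite Lebesgue measure and satisfies $\vr\leq1$.
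\end{proof}

\end{document}
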